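\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathcal H}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\title[Hilbert schemes of Du Val surfaces]
{The Hilbert schemes of points on Du Val surfaces and Jucys-Murphy elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

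\begin{abstract}
We extend G\"ottsche's motivic formula for Hilbert schemes of points to
surfaces with Du Val singularities, refining the Euler characteristic
formula of Gyenge-N\'emethi-Szendr\H{o}i and Nakajima. A computation with
Jucys-Murphy elements shows that the tautological classes on the Hilbert
scheme of $n$ points at a Du Val singularity satisfy no relation in degrees
below $n$. We deduce that this Hilbert scheme has odd cohomology, and hence
no affine paving, for all large $n$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Ellingsrud and Str\o mme \cite{ES1, ES2} showed that the Hilbert scheme of
$n$ points supported at a smooth point of a surface is paved by affine
spaces, and that its cohomology is generated by the Chern classes of the
tautological bundle. From the paving G\"ottsche \cite{Go1, Go2} derived his
product formula for the Betti numbers, and later for the motivic classes, of
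the Hilbert schemes of a smooth surface. The local cohomology ring turned out
to be the graded center of the symmetric group algebra studied by Farahat and
Higman \cite{FH}; this is due to Lehn-Sorger \cite{LS} and Vasserot
\cite{Va}. The tautological classes correspond to symmetric functions in the
Jucys-Murphy elements, and they are independent exactly up to degree $n/2$.

Much less is understood on singular surfaces, even for the Du Val
singularities $\C^2/\Gamma$, where $\Gamma$ is a nontrivial finite subgroup
of $SL_2(\C)$ (see \cite{BGS2} for a survey). Gyenge, N\'emethi and
Szendr\H{o}i \cite{GNS} conjectured a formula for the Euler characteristics
of the Hilbert schemes and proved it in types $A$ and $D$ (see also Toda
\cite{To} for type $A$). Nakajima \cite{Na3} proved it in all types. The
formula substitutes roots of unity into the generating series of the orbifold
$[\C^2/\Gamma]$. The orbifold series has a motivic refinement \cite{FM}, but
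to our knowledge none has been found for the singular surface, even for a
node.

\subsection{}
We solve this refinement problem for all Du Val singularities, and we show
that the description of Ellingsrud-Str\o mme fails for every one of them.

Let $\Delta$ be the root system attached to $\Gamma$, with root lattice $Q$,
rank $r$ and Coxeter number $h$. Let $\LL$ be the class of the affine line.
Put $u=\LL z$ and $x=\LL^hz^{h+1}$, and define
\begin{equation}\label{eq:theta}
\Theta_\Gamma=\prod_{\alpha\in\Delta_+}(1-u^{\hgt\alpha})
\prod_{i\ge1}\prod_{\alpha\in\Delta}(1-u^{\hgt\alpha}x^i)
\sum_{\mu\in Q}u^{\hgt\mu}x^{(\mu,\mu)/2}.
\end{equation}
For a quasi-projective surface $X$ with Du Val singularities and minimal
resolution $\widetilde X$, Theorem~\ref{th:formula} states that
$$
\sum_{n\ge0}[X^{[n]}]z^n=\sum_{n\ge0}[\widetilde X^{[n]}]z^n\cdot
\prod_{p\in\operatorname{Sing}X}\Theta_{\Gamma_p}.
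$$
This holds in the localized Grothendieck ring of varieties, and in particular
for Hodge-Deligne polynomials.

Let $\HH_n$ be the Hilbert scheme of $n$ points supported at a Du Val
singularity. Its class is a polynomial in $\LL$, and the coefficient of
$\LL^d$ is the partition number $p(d)$ for $d$ up to about $hn/(h+1)$. On the
other hand, we prove that the tautological classes span a subspace of
dimension $p(d)$ in $H^{2d}(\HH_n)$ for \emph{every} $d<n$
(Theorem~\ref{th:taut}). A coefficient smaller than $p(d)$ in this range
therefore forces odd cohomology. We find such coefficients at the edge of the
stable range for every $\Gamma$ (Theorem~\ref{th:edge}), and we show that
$\HH_n$ has odd cohomology for all large $n$ (Theorem~\ref{th:odd}). For a
node this happens already at $n=19$.

\subsection{}
Our treatment of the tautological classes follows the method that Tysse and
Wang \cite{TW} used for spin symmetric groups, building on \cite{FH} (see
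also Murray \cite{Mu}). One filters the center of a group algebra and expands
the top degree terms of symmetric functions in the Jucys-Murphy elements in
class sums. The coefficients do not depend on $n$, they factor over cycles,
and they are accessible by Lagrange inversion. In \cite{TW} this yields
generators of the center. We carry it out for the hyperoctahedral groups and
use it to exclude relations. Here the factorization fails on the negative
cycles, which interact in pairs. This interaction is what raises the range of
independence from $n/2$ to $n-1$.

For the class formula we start, as in \cite{GNS, CGGS, Na3, BGS1}, from the
map which sends a $\Gamma$-stable ideal to its invariants. The idea of
exploiting that its fibers are quiver varieties of finite type is Nakajima's
\cite{Na3}. He concludes with an identity for quantum dimensions. We replace
that identity by a graded one, which we obtain uniformly from the Demazure
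character formula.

\subsection{}
Section~\ref{sec:prelim} collects what we need about the basic representation
and quiver varieties. The class formula and its stable range are established
in Section~\ref{sec:formula}. Section~\ref{sec:JM} contains the computation
with Jucys-Murphy elements, and Section~\ref{sec:odd} combines the two to
produce odd cohomology.

\section{The preliminaries}\label{sec:prelim}

\subsection{Classes and weights}
Varieties are complex and reduced, and cohomology has complex coefficients.
We write $(a;q)_\infty=\prod_{i\ge0}(1-aq^i)$ and
$(u)_j=(1-u)\cdots(1-u^j)$, allowing $j=\infty$. The abbreviations $u=\LL z$
and $x=u^hz$ are kept throughout.

Classes are taken in the ring $\mathcal M$ obtained from the Grothendieck
ring of varieties by inverting $\LL$ and all $\LL^i-1$, $i\ge1$. The weight
polynomial $\sum_{i,k}(-1)^i\dim\Gr^W_kH^i_c(X)\,v^k$ defines a homomorphism
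$\mathcal M\to\mathbb Q(v)$ with $\LL\mapsto v^2$. It is injective on the
subring $\mathcal M_0$ generated by $\LL^{\pm1}$ and the $(\LL^i-1)^{-1}$.

Let $X$ be a smooth quasi-projective surface and $E\subset X$ a closed
subvariety whose class before localization is $\sum_kb_k\LL^k$. G\"ottsche's
formula, in the form given in \cite{GLM}, says that the generating series of
the classes of the Hilbert schemes of points of $X$ supported in $E$ is
\begin{equation}\label{eq:gottsche}
\prod_k(\LL^kz;u)_\infty^{-b_k}.
\end{equation}

Put $S=\C^2/\Gamma$. Its minimal resolution $\widetilde S$ has class
$\LL^2+r\LL$, and the exceptional curve has class $1+r\LL$. Let
$\HH_n\subset S^{[n]}$ be the projective variety of subschemes supported at
the singular point.

\subsection{The basic representation}
We follow \cite{Kac}. Let $\mathfrak g$ be the simple Lie algebra with root
system $\Delta$, Weyl group $W$ and Weyl vector $\rho$. Roots satisfy
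$(\alpha,\alpha)=2$, and $\hgt\mu=(\mu,\rho)$. The associated affine Lie
algebra has simple roots $\alpha_0,\ldots,\alpha_r$, null root $\delta$, and
Weyl group $\widehat W=W\ltimes Q$. Its basic representation has the
character
\begin{equation}\label{eq:basic}
\ch L(\Lambda_0)=(e^{-\delta};e^{-\delta})_\infty^{-r}
\sum_{\mu\in Q}e^{\Lambda_0+\mu-(\mu,\mu)\delta/2}.
\end{equation}

For $\mu\in Q$ put
$$
\sigma(\mu)=\frac{(\mu,\mu+2\rho)}{2(h+1)},\qquad
e(\mu)=\frac{(\mu,\mu)}2-\sigma(\mu)=h\sigma(\mu)-\hgt\mu .
$$
Let $w\cdot\xi=w(\xi+\widehat\rho)-\widehat\rho$, where
$\widehat\rho=h\Lambda_0+\rho$. By invariance of the bilinear form, each
$w\cdot\Lambda_0$ equals $\Lambda_0+\mu-\sigma(\mu)\delta$ for some
$\mu\in Q$. Since $\Lambda_0+\widehat\rho$ is regular, $\mu$ determines $w$.
We set $\ep(\mu)=\sgn w$ for these $\mu$, and $\ep(\mu)=0$ for all others.
Explicitly, $\ep(\mu)=\sgn w$ if $\mu+\rho\in w\rho+(h+1)Q$ with $w\in W$.

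\begin{lemma}\label{lem:theta}
The series \eqref{eq:theta} satisfies
$$
\Theta_\Gamma=\sum_{\mu\in Q}\ep(\mu)u^{e(\mu)}z^{\sigma(\mu)}
=\sum_{\mu\in Q}\ep(\mu)\LL^{e(\mu)}z^{(\mu,\mu)/2}.
$$
On the support of $\ep$, the functions $e$ and $\sigma$ take nonnegative
integer values, and $e$ takes each value finitely often.
\end{lemma}

\begin{proof}
The Weyl-Kac formula and \eqref{eq:basic} give
$$
\sum_\mu\ep(\mu)e^{\mu-\sigma(\mu)\delta}
=\prod_{\alpha\in\Delta_+}(1-e^{-\alpha})
\prod_{i\ge1}\prod_{\alpha\in\Delta}(1-e^{-\alpha-i\delta})
\sum_\mu e^{-\mu-(\mu,\mu)\delta/2}.
$$
This is an identity of power series in $e^{-\alpha_0},\ldots,e^{-\alpha_r}$.
Substitute $e^{-\alpha_0}\mapsto uz$ and $e^{-\alpha_i}\mapsto u$ for
$i\ne0$, so that $e^{-\delta}\mapsto x$. For the last assertion, note that
$e(\mu)$ is the height of $\Lambda_0-w\cdot\Lambda_0$ and $\sigma(\mu)$ is its
coefficient at $\alpha_0$.
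\end{proof}

For dominant $\la\in Q$, let $D(\la)\subset L(\Lambda_0)$ be the
$\mathfrak g[t]$-submodule generated by the extremal vector of weight
$\Lambda_0+\la-(\la,\la)\delta/2$. The $D(\la)$ are Demazure modules, and
they form a directed family with union $L(\Lambda_0)$. Define polynomials
$P_{\la\mu}$ by
\begin{equation}\label{eq:P}
\ch D(\la)=\sum_{\mu\in Q}P_{\la\mu}(e^{-\delta})\,
e^{\Lambda_0+\mu-(\mu,\mu)\delta/2}.
\end{equation}

\subsection{Two families of quiver varieties}
Let $R$ be the coordinate ring of $\C^2$. Let $\rho_0,\ldots,\rho_r$ be the
irreducible representations of $\Gamma$, labeled by the McKay correspondence,
with $\rho_0$ trivial. The dimension vector of $\bigoplus\rho_i^{\oplus v_i}$
is $\sum v_i\alpha_i$. For $\mu\in Q$, let $Y_{n,\mu}$ be the variety of
$\Gamma$-stable ideals $I\subset R$ such that $R/I$ has dimension vector
$n\delta+\mu$. It is a smooth quiver variety of affine type.

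Let $\mathcal C$ be the category of finite-dimensional $\Gamma$-equivariant
$R$-modules $M$ with $M^\Gamma=0$. Its simple objects are
$\rho_1,\ldots,\rho_r$, placed at the origin. By \cite{CH} it is equivalent
to the category of finite-dimensional modules over the preprojective algebra
of $\Delta$. For dominant $\la\in Q$, let $M^\la$ be the injective object of
$\mathcal C$ whose socle contains $\rho_i$ with multiplicity
$(\la,\alpha_i)$. Let $\mathfrak L_{\la\mu}$ be the variety of subobjects of
$M^\la$ with dimension vector $\la-\mu$. By a construction of Lusztig (see
\cite{Sh}), it is the Lagrangian core of the finite type quiver variety with
highest weight $\la$ and weight $\mu$.

The following lemma assembles known results.

\begin{lemma}\label{lem:classes}
We have $[Y_{n,\mu}]=[\widetilde S^{[k]}]$ with $k=n-(\mu,\mu)/2$, which is
read as $0$ if $k<0$. We also have $[\mathfrak L_{\la\mu}]=P_{\la\mu}(\LL)$.
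\end{lemma}

\begin{proof}
A smooth quiver variety $\mathfrak M$ has a $\C^*$-action which contracts it
onto its core $\mathfrak L$, and both have pure cohomology. By Wyss's formula
\cite{Wy}, $[\mathfrak M]\in\mathcal M_0$. The two Bia\l ynicki-Birula
decompositions give $[\mathfrak M]=\sum_F[F]\LL^{a_F}$ and
$[\mathfrak L]=\sum_F[F]\LL^{b_F}$, where $F$ runs over the fixed components
and $a_F+b_F+\dim F=\dim\mathfrak M$. Bittner's involution \cite{Bi} sends
$\LL$ to $\LL^{-1}$, and $[F]$ to $\LL^{-\dim F}[F]$ for smooth projective
$F$. It therefore sends $[\mathfrak M]$ to
$\LL^{-\dim\mathfrak M}[\mathfrak L]$, and so $[\mathfrak L]\in\mathcal M_0$.
Also $[\widetilde S^{[k]}]\in\mathcal M_0$ by \eqref{eq:gottsche}, and
$\widetilde S^{[k]}$ has pure cohomology. It now suffices to compare Betti
numbers.

The variety $Y_{n,\mu}$ is empty if $k<0$, and is diffeomorphic to
$\widetilde S^{[k]}$ otherwise \cite{Na1, Na2, Kuz}; see also \cite{FM}. This
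gives the first equality.

The homology of $\mathfrak L_{\la\mu}$ is even. By Kodera-Naoi \cite{KN},
$H_{2i}(\mathfrak L_{\la\mu})$ is the part of weight $\mu$ and degree
$\frac12(\la,\la)-\frac12(\mu,\mu)-i$ in the local Weyl module of
$\mathfrak g[t]$ with highest weight $\la$. By Fourier-Littelmann \cite{FL}
this Weyl module is $D(\la)$. The part in question has affine weight
$\Lambda_0+\mu-(\frac12(\mu,\mu)+i)\delta$, which gives the second equality.
\end{proof}

\section{The classes of the Hilbert schemes}\label{sec:formula}

\subsection{The fibers over the singular Hilbert scheme}
Taking invariants defines a morphism $\pi:Y_{n,\mu}\to S^{[n]}$,
$I\mapsto I^\Gamma$. For $J\in S^{[n]}$ we have $(JR)^\Gamma=J$, so $R/JR$
has dimension vector $n\delta+\la$ for some $\la\in Q$. Let $X_\la\subset
S^{[n]}$ be the locally closed subset where $\la$ takes a given value.

\begin{lemma}\label{lem:fiber}
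If $X_\la$ is nonempty, then $\la$ is dominant, and over $X_\la$ the map
$\pi$ is Zariski locally trivial with fiber $\mathfrak L_{\la\mu}$.
\end{lemma}

\begin{proof}
Let $J\in X_\la$. The smallest stable ideal with invariants $J$ is $J^-=JR$.
Since taking invariants is exact, there is also a largest one, $J^+$. The
module $M_J=J^+/J^-$ lies in $\mathcal C$, and $\pi^{-1}(J)$ consists of its
subobjects of dimension vector $\la-\mu$.

Fix $i\ne0$. By the Koszul resolution, the equivariant groups
$\Ext^\bullet(\rho_i,N)$ are the cohomology of the complex
$\Hom_\Gamma(\rho_i,\,N\to N\otimes\C^2\to N)$. They all vanish for $N=R$.
The group $\Ext^2$ vanishes if $N$ is generated by invariants. If $N$ has
dimension vector $v$, their Euler characteristic is $(v,\alpha_i)$. Hence
$$
\Ext^1(\rho_i,R/J^-)=\Ext^2(\rho_i,J^-)=0,\qquad \Ext^2(\rho_i,R/J^-)=0,
$$
and $\dim\Hom(\rho_i,R/J^-)=(\la,\alpha_i)$. The maximality of $J^+$ gives
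$\Hom(\rho_i,R/J^+)=0$. From the exact sequence
$0\to M_J\to R/J^-\to R/J^+\to0$ we obtain
$$
\Ext^1(\rho_i,M_J)=0,\qquad \dim\Hom(\rho_i,M_J)=(\la,\alpha_i).
$$
Thus $\la$ is dominant and $M_J\cong M^\la$.

Over $X_\la$ the spaces $R/JR$ form a vector bundle. The subspace $M_J$
consists of those $f$ such that $af$ has zero invariant part for all $a\in R$.
It is the kernel of a bundle map of constant rank, so the $M_J$ form a
subbundle. For the same reason the spaces $\Hom(M^\la,M_J)$ form a vector
bundle. A local section through an isomorphism trivializes the family $M_J$
on a Zariski open set, and hence trivializes $\pi$ there.
\end{proof}

\subsection{An identity for the fibers}
The next lemma rests on a standard property of Demazure operators. It is
closely related to the expansion of level one characters in $q$-Whittaker
polynomials by Cherednik-Feigin \cite{CF}.

\begin{lemma}\label{lem:one}
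For every dominant $\la\in Q$ and an indeterminate $q$, we have
$$
\sum_{\mu\in Q}\ep(\mu)q^{e(\mu)}P_{\la\mu}(q)=1.
$$
Moreover, $\sum_\mu\ep(\mu)q^{e(\mu)}=(q)_\infty^r$.
\end{lemma}

\begin{proof}
Define a linear map $\Phi$ from finite sums of exponentials to
$\Z[q^{\pm1}]$ as follows. Put $\Phi(e^\xi)=\sgn(w)q^k$ if
$\xi=w\cdot\Lambda_0-k\delta$ with $w\in\widehat W$ and $k\in\Z$, and put
$\Phi(e^\xi)=0$ for all other $\xi$. Then
$\Phi(e^{s_i\cdot\xi})=-\Phi(e^\xi)$ for $0\le i\le r$.

Let $D_ie^\xi=(e^\xi-e^{s_i\cdot\xi})/(1-e^{-\alpha_i})$ be the Demazure
operator, and let $m=(\xi,\alpha_i)$. The difference $D_ie^\xi-e^\xi$ equals
$\sum_{a=1}^me^{\xi-a\alpha_i}$ if $m\ge0$, and
$-\sum_{a=m+1}^0e^{\xi-a\alpha_i}$ if $m<0$. The dot action of $s_i$ replaces
$a$ by $m+1-a$ and so preserves these sums. Hence $\Phi$ kills them, and
$\Phi D_i=\Phi$.

The Demazure character formula \cite[Chapter~VIII]{Kum} expresses
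$\ch D(\la)$ in the form $D_{i_1}\cdots D_{i_l}e^{\Lambda_0}$. Therefore
$\Phi(\ch D(\la))=1$. Since
$\Phi(e^{\Lambda_0+\mu-k\delta})=\ep(\mu)q^{k-\sigma(\mu)}$, the first
identity follows from \eqref{eq:P}.

As $D(\la)$ exhausts $L(\Lambda_0)$, each $P_{\la\mu}(q)$ tends
coefficientwise to $(q)_\infty^{-r}$ by \eqref{eq:basic}. By the last
assertion of Lemma~\ref{lem:theta} we may pass to the limit in the first
identity, and this gives the second.
\end{proof}

\subsection{The class formula}

\begin{theorem}\label{th:formula}
\begin{enumerate}
\item For every Du Val singularity $\C^2/\Gamma$,
\begin{equation}\label{eq:Z}
Z:=\sum_{n\ge0}[\HH_n]z^n=\frac{\Theta_\Gamma}{(z;u)_\infty\,(u)_\infty^r}.
\end{equation}
\item Let $X$ be a quasi-projective surface whose singular points $p$ are Du
Val singularities $\C^2/\Gamma_p$, and let $\widetilde X$ be its minimal
resolution. Then
$$
\sum_{n\ge0}[X^{[n]}]z^n=\sum_{n\ge0}[\widetilde X^{[n]}]z^n\cdot
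\prod_p\Theta_{\Gamma_p}.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:classes} and \ref{lem:fiber},
$$
[\widetilde S^{[n-(\mu,\mu)/2]}]=[Y_{n,\mu}]=\sum_\la[X_\la]P_{\la\mu}(\LL).
$$
Multiply by $\ep(\mu)\LL^{e(\mu)}$ and sum over $\mu$. By Lemma~\ref{lem:one}
the right side becomes $\sum_\la[X_\la]=[S^{[n]}]$. By Lemma~\ref{lem:theta}
this proves (2) for $X=S$.

Now separate a finite subscheme according to its support. The series of $S$
is the product of $Z$ and the series of the smooth locus of $S$. The series
of $\widetilde S$ is the product of the latter series and the contribution of
the exceptional curve, which is $(z;u)_\infty^{-1}(u)_\infty^{-r}$ by
\eqref{eq:gottsche}. This proves (1). A punctual Hilbert scheme depends only
on the completed local ring, so the same separation deduces (2) from (1).
\end{proof}

\begin{example}
Formula \eqref{eq:Z} gives
$$
[\HH_2]=1+\LL+\LL^2,\qquad [\HH_3]=1+\LL+2\LL^2+c\LL^3,
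$$
with $c=2$ in type $A_r$ for $r\ge2$, and $c=1$ otherwise. This can be seen
directly. We have $\HH_2=\mathbb P^2$. The variety $\HH_3$ is the disjoint
union of a $\mathbb P^2$ and an $\mathbb A^2$-bundle over the projectivized
tangent cone, which is a conic of class $1+c\LL$.
\end{example}

We record two specializations. Let $m_1,\ldots,m_r$ be the exponents of
$\Delta$. The number of roots of height $k>0$ is $\#\{i:m_i\ge k\}$, and the
exponents are permuted by $m\mapsto h-m$. Hence each nonzero residue modulo
$h+1$ is the height of exactly $r$ roots. Setting $\LL=1$ in \eqref{eq:Z}, we
obtain the Euler characteristics of \cite{GNS, Na3} in the positive form
\begin{equation}\label{eq:euler}
\sum_n\chi(\HH_n)z^n=
\frac{\sum_{\mu\in Q}z^{(h+1)(\mu,\mu)/2+\hgt\mu}}
{(z;z)_\infty\,(z^{h+1};z^{h+1})_\infty^r}.
\end{equation}

Next, $Z$ is a power series in $u$ and $z$, so we may write
$$
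[\HH_n]=\sum_{d=0}^nN_{n,d}\LL^d,\qquad Z=\sum_{d,j\ge0}N_{d+j,d}\,u^dz^j .
$$
From now on we regard $u$ and $z$ as independent variables. Setting $z=0$
gives
\begin{equation}\label{eq:top}
\sum_nN_{n,n}u^n=\prod_{i=1}^r\prod_{k>m_i}(1-u^k)^{-1}.
\end{equation}

\subsection{The stable range}
There is a root of each height $-1,\ldots,-(h-1)$. So the factors
$1-u^az=1-u^{a-h}x$ of $(z;u)_\infty$ with $1\le a\le h-1$ all occur in
\eqref{eq:theta}. Let $\Theta'$ be the product \eqref{eq:theta} with these
factors deleted. Then
\begin{equation}\label{eq:cancel}
(1-z)Z=\frac{\Theta'}{(x;u)_\infty\,(u)_\infty^r},\qquad
\big((1-z)Z\big)\big|_{z=1}=\frac1{(u)_\infty},
\end{equation}
where the second equality comes from Lemma~\ref{lem:one}.

\begin{proposition}\label{prop:stable}
There is a constant $C$, depending only on $\Gamma$, such that
$N_{d+j,d}=p(d)$ whenever $d<hj-C\sqrt j$.
\end{proposition}

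\begin{proof}
Expand the first formula in \eqref{eq:cancel} in $u^{\pm1}$ and $x$. Negative
powers of $u$ come only from the sum over $Q$ and from the products over $i$
attached to the negative roots. A monomial $u^{-k}x^j$ in the sum has
$k\le|\rho|\sqrt{2j}$. A monomial in one of the products has
$k\le h\sqrt{2j}$, because it uses distinct values of $i$. Hence every
monomial $u^{-k}x^j$ of $(1-z)Z$ has $k\le C\sqrt j$ for a suitable $C$.

This says that $N_{d+j,d}=N_{d+j-1,d}$ if $d<hj-C\sqrt j$. The inequality
persists when $j$ increases. So $N_{d+j,d}$ equals its limit as $j\to\infty$,
which is $p(d)$ by the second formula in \eqref{eq:cancel}.
\end{proof}

\section{The Jucys-Murphy elements and tautological classes}\label{sec:JM}

\subsection{The Jucys-Murphy elements of type $B$}
Let $B_n=\{\pm1\}\wr S_n$, with sign changes $\tau_1,\ldots,\tau_n$. The
conjugacy class of $w\in B_n$ is given by the partitions $\nu^+(w)$ and
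$\nu^-(w)$ formed by the lengths of its positive and negative cycles. The
number $\|w\|=n-\ell(\nu^+(w))$ is the codimension of the fixed space of $w$
in $\C^n$. It defines an algebra filtration on $\C B_n$, and we write $F_d$
for the induced filtration on the center. The associated graded ring is a
quotient of the Farahat-Higman ring of the wreath products \cite{Wa}.

The Jucys-Murphy elements
$$
L_k=\frac12\sum_{i<k}(1+\tau_i\tau_k)(i,k),\qquad 1\le k\le n,
$$
commute with each other and with all $\tau_i$. The irreducible module labeled
by a bipartition $(\la^+,\la^-)$ has a basis indexed by standard bitableaux.
If $k$ lies in a box $b$ of $\la^\pm$, then $L_k$ acts on the basis vector by
the content $c(b)$, and $\tau_k$ acts by $\pm1$ (see \cite{Ram}).

Let $\Sym_d$ be the space of homogeneous symmetric functions of degree $d$.
For $f\in\Sym_d$, the elements $f(L)=f(L_1,\ldots,L_n)$ and
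$f(2L_1+\tau_1,\ldots,2L_n+\tau_n)$ are central and lie in $F_d$. We call the
image $f(L)^*$ of $f(L)$ in $F_d/F_{d-1}$ its top degree term.

Let $G(s)=1+G_1s+G_2s^2+\cdots$, where $G_a$ is an indeterminate of degree
$a$. In terms of the monomial symmetric functions,
$$
\prod_{k=1}^nG(L_k)=\sum_\nu G_{\nu_1}G_{\nu_2}\cdots\,m_\nu(L).
$$
The coefficient of $w$ in this series has no terms of degree below $\|w\|$.
Let $A_w\in\C[G_1,G_2,\ldots]$ be its part of degree $\|w\|$. The polynomials
$A_w$ record all the top degree terms at once.

\subsection{The coefficients $A_w$}
Let $\phi(s)=\sum_{a\ge1}\phi_as^a$ be the solution of $\phi=sG(\phi)$.
Lagrange inversion gives $\phi_a=\frac1a[s^{a-1}]G(s)^a$, which is a Catalan
number when $G=1/(1-s)$. Define $\gamma_{ab}$ by
$$
\sum_{a,b\ge1}\gamma_{ab}s_1^as_2^b=
\log\frac{\phi(s_1)^{-1}-\phi(s_2)^{-1}}{s_1^{-1}-s_2^{-1}}.
$$
Write $s_\la(p)$ for the Schur function expressed in the power sums
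$p_1,p_2,\ldots$, and $f^\la$ for the number of standard tableaux of shape
$\la$. Put
$$
T(p)=\sum_\la\frac{f^\la}{|\la|!}\,s_\la(p)\prod_{b\in\la}G(c(b)).
$$
We use the following known facts about this series. They are the genus
expansion and the two unstable cases of \cite[Theorem~1.1]{BDKS}, taken there
with $y(z)=z$ and $e^\psi=G$.

\begin{lemma}\label{lem:tau}
The coefficient of $p_\nu$ in $\log T(p)$ has no terms of degree below
$|\nu|+\ell(\nu)-2$. The terms of exactly this degree with $\ell(\nu)\le2$
add up to
$$
\sum_a\frac{\phi_a}ap_a+\frac12\sum_{a,b}\gamma_{ab}p_ap_b .
$$
\end{lemma}

\begin{proposition}\label{prop:A}
In two sets of variables $p^+_a$ and $p^-_a$, we have
$$
\sum_{n\ge0}\frac1{n!}\sum_{w\in B_n}A_w\,p^+_{\nu^+(w)}p^-_{\nu^-(w)}
=\exp\Big(\sum_a\frac{\phi_a}ap_a^+
+\frac14\sum_{a,b}\gamma_{ab}p_a^-p_b^-\Big).
$$
\end{proposition}

\begin{proof}
Let $\mathcal E$ be the left side with $A_w$ replaced by the full coefficient
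of $w$ in $\prod_kG(L_k)$. That coefficient is
$$
\frac1{2^nn!}\sum_{(\la^+,\la^-)}\chi(1)\chi(w)\prod_bG(c(b)),
$$
where $\chi$ is the character labeled by $(\la^+,\la^-)$ and $b$ runs over
the boxes of both partitions. We have
$\chi(1)/n!=f^{\la^+}f^{\la^-}/(|\la^+|!\,|\la^-|!)$. The Frobenius formula
\cite[I, Appendix~B]{Mac} reads
$$
\frac1{2^nn!}\sum_w\chi(w)p^+_{\nu^+(w)}p^-_{\nu^-(w)}
=s_{\la^+}\Big(\frac{p^++p^-}2\Big)s_{\la^-}\Big(\frac{p^+-p^-}2\Big).
$$
Hence $\mathcal E=T(\frac{p^++p^-}2)\,T(\frac{p^+-p^-}2)$.

Give $p^+_a$ degree $1-a$ and $p^-_a$ degree $-a$. The left side of the
proposition is then the part of $\mathcal E$ of total degree $0$. Consider a
term of $\log\mathcal E$ with $i$ factors $p^+$ and $i'$ factors $p^-$. Here
$i'$ is even and $(i,i')\ne(0,0)$. By Lemma~\ref{lem:tau} the term has total
degree at least $2i+i'-2\ge0$, so degree $0$ requires $(i,i')=(1,0)$ or
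$(0,2)$. The same lemma identifies the part of degree $0$ with the exponent
in the proposition.
\end{proof}

Thus $A_w$ factors over the positive cycles, as the coefficients in \cite{TW}
do, while the negative cycles contribute a sum over their pairings. Similar
exponential formulas for Hilbert schemes of smooth noncompact surfaces were
obtained by Nieper-Wi\ss kirchen \cite{NW}.

\begin{theorem}\label{th:JM}
For $d<n$, the map $\Sym_d\to F_d/F_{d-1}$, $f\mapsto f(L)^*$, is injective.
\end{theorem}

\begin{proof}
To $f=\sum c_\nu m_\nu$ attach the linear functional
$G_{\nu_1}G_{\nu_2}\cdots\mapsto c_\nu$. If $\|w\|=d$, its value on $A_w$ is
the coefficient of $w$ in $f(L)$. So we must show that the $A_w$ with
$\|w\|=d$ span the part of degree $d$ of $\C[G_1,G_2,\ldots]$.

Define $g_a$, of degree $a$, by $\phi(s)=s/(1-\sum_{a\ge1}g_as^a)$. Since
$s/\phi=1/G(\phi)$, the difference $g_a-G_a$ is a polynomial in
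$G_1,\ldots,G_{a-1}$. Hence the $g_a$ are free generators of the same ring.
In these generators $\phi_{a+1}$ is monic of degree $a$ in $g_1$, and
\begin{equation}\label{eq:gamma}
\sum_{a,b\ge1}\gamma_{ab}s_1^as_2^b
=\log\Big(1+\sum_{a,b\ge1}g_{a+b}s_1^as_2^b\Big).
\end{equation}
Let $\Psi_\nu$ be the coefficient of $p_\nu$ in
$\exp(\frac14\sum\gamma_{ab}p_ap_b)$. It is homogeneous of degree $|\nu|$ and
lies in $K=\C[g_2,g_3,\ldots]$.

We claim that the $\Psi_\nu$ span $K$. By \eqref{eq:gamma}, every monomial of
$\Psi_\nu$ has at least $\ell(\nu)/2$ factors. The part with exactly this
many factors is the coefficient of $p_\nu$ in
$$
\exp\Big(\sum_{k\ge2}l_kg_k\Big),\qquad l_k=\frac14\sum_{a+b=k}p_ap_b .
$$
The $l_k$ are algebraically independent, because $l_k$ is the first of them
to involve $p_{k-1}$. So the coefficients of this exponential span $K$. The
claim follows in each degree by descending induction on the number of
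factors.

Consequently the products $\phi_{a+1}\Psi_\nu$ with $a+|\nu|=d$ span the part
of degree $d$ of $K[g_1]$. Since $d<n$, there is $w\in B_n$ with
$\nu^+(w)=(a+1,1^{n-d-1})$ and $\nu^-(w)=\nu$. Then $\|w\|=d$. As $\phi_1=1$,
Proposition~\ref{prop:A} shows that $A_w$ is $\phi_{a+1}\Psi_\nu$ times a
nonzero constant.
\end{proof}

\subsection{The tautological classes}
Let $\mathcal V$ be the tautological bundle of rank $n$ on $S^{[n]}$, with
fiber $R^\Gamma/J$ at $J$. For $f\in\Sym_d$, write $f(\mathcal V)$ for the
value of $f$ on the Chern roots of $\mathcal V$.

\begin{theorem}\label{th:taut}
For every Du Val singularity and every $d<n$, the map
$\Sym_d\to H^{2d}(\HH_n)$, $f\mapsto f(\mathcal V)$, is injective.
\end{theorem}

\begin{proof}
We use the standard contraction principle. If a $\C^*$-variety has a proper
equivariant map to an affine variety which the action contracts to a point,
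then restriction to the fiber over that point is an isomorphism on
cohomology. For example, $H^*(S^{[n]})\cong H^*(\HH_n)$.

First let $\Gamma=\{\pm1\}$. We pass to the group algebra by torus
localization, as in \cite{Va, BS}. On $Y=Y_{n,0}$, the even and odd parts of
$R/I$ form bundles $\mathcal V_0=\pi^*\mathcal V$ and $\mathcal V_1$. Their
Chern classes generate $H^*(Y)$, by Kirwan surjectivity for quiver varieties
\cite{MN}. Let $\C^*$ act on $\C^2$ with weights $1$ and $-1$, and let $\hbar$
be the equivariant parameter. By the Leray-Hirsch theorem, $H^*_{\C^*}(Y)$ is
generated by $\hbar$ and the equivariant Chern classes, and its quotient by
$\hbar$ is $H^*(Y)$.

The monomial ideals in $Y$ are fixed points. They correspond to the
partitions of $2n$ with empty $2$-core, and so through the $2$-quotient to
the bipartitions $(\la^+,\la^-)$ of $n$. On the abacus, adding a box $b$ to
$\la^\pm$ adds a domino with contents $2c(b)$ and $2c(b)\pm1$. Thus the
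weights of $\mathcal V_0$ and $\mathcal V_1$ at this fixed point are the
eigenvalues of the $2L_k$ and of the $2L_k+\tau_k$ on a basis vector of the
module $(\la^+,\la^-)$.

Restrict to these fixed points, set $\hbar=1$, and identify functions on
bipartitions with central elements of $\C B_n$. The resulting ring
homomorphism maps $H^{2d}_{\C^*}(Y)$ into $F_d$, as one sees on the
generators. It therefore induces a map $H^{2d}(Y)\to F_d/F_{d-1}$, which
sends $f(\mathcal V_0)$ to $2^df(L)^*$. By Theorem~\ref{th:JM},
$f(\mathcal V_0)\ne0$ for $f\ne0$. Hence $f(\mathcal V)\ne0$ on $S^{[n]}$,
and so on $\HH_n$.

For the other groups, write $S$ as a hypersurface $\varphi(y_1,y_2,y_3)=0$
with the usual weighted homogeneous equation. In type $A_r$ it is
$y_1^2+y_2^2+y_3^{r+1}$. In types $D$ and $E$ it is $y_1^2$ plus terms of
order at least $3$ in $y_2,y_3$. Let $U$ be the space of polynomials of
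weight less than that of $\varphi$. It contains an element $\psi_0$ such that
$\varphi+\psi_0$ has a node at the origin, namely $y_3^2$ in type $A$ and
$y_2^2+y_3^2$ otherwise. Consider
$$
\mathcal X=\{(J,\psi)\in(\C^3)^{[n]}\times U:\ \varphi+\psi\in J\}.
$$
This variety is proper over $(\C^3)^n/S_n\times U$, which the weighted
$\C^*$-action contracts to the origin. The central fiber is $\HH_n$, and
$\mathcal V$ extends to $\mathcal X$. So if $f(\mathcal V)$ vanishes on
$\HH_n$, it vanishes on $\mathcal X$. It then vanishes on the punctual
Hilbert scheme of the node $\varphi+\psi_0=0$, and $f=0$ by the first case.
\end{proof}

\section{The odd cohomology of the Hilbert schemes}\label{sec:odd}

\subsection{A numerical criterion}
Put $a_{d,j}=N_{d+j,d}-p(d)$ for $d,j\ge0$.

\begin{lemma}\label{lem:criterion}
If $j\ge1$ and $a_{d,j}<0$, then $\Gr^W_{2d}H^i(\HH_{d+j})\ne0$ for some odd
$i$.
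\end{lemma}

\begin{proof}
Let $n=d+j$. Since $\HH_n$ is projective,
$N_{n,d}=\sum_i(-1)^i\dim\Gr^W_{2d}H^i(\HH_n)$. The bundle $\mathcal V$ on
$\HH_n$ is pulled back from a Grassmannian, so the classes $f(\mathcal V)$
span a Hodge substructure of $H^{2d}(\HH_n)$ of pure weight $2d$. It has
dimension $p(d)$ by Theorem~\ref{th:taut}. The even $i$ therefore contribute
at least $p(d)$ to the sum.
\end{proof}

\begin{example}\label{ex:node}
Let $\Gamma=\{\pm1\}$, and write $\mu+\rho=k\rho$. Then
$\Theta_\Gamma=\sum_{k\in\Z}\ep_ku^{e_k}z^{\sigma_k}$, where
$$
e_k=\frac{(k-1)(k-2)}6,\qquad \sigma_k=\frac{k^2-1}{12},
$$
and $\ep_k=\pm1$ for $k\equiv\pm1\pmod 6$, with $\ep_k=0$ otherwise. Since
$(z;u)_\infty^{-1}=\sum_jz^j/(u)_j$, formula \eqref{eq:Z} becomes
\begin{equation}\label{eq:node}
\sum_dN_{d+j,d}u^d=\frac1{(u)_\infty}
\sum_{\sigma_k\le j}\frac{\ep_ku^{e_k}}{(u)_{j-\sigma_k}},
\end{equation}
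where $k$ runs over the integers prime to $6$. For $j=6$ the last sum is the
first row minus the second plus the third in the following table of
coefficients of $1,u,\ldots,u^{13}$.
$$
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|cccccccccccccc}
(1-u)/(u)_6&1&0&1&1&2&2&4&3&6&6&9&9&14&13\\
(u^2-u^7)/(u)_4&0&0&1&1&2&3&5&5&8&9&12&13&17&18\\
(u^5-u^{12})/(u)_2&0&0&0&0&0&1&1&2&2&3&3&4&3&4
\end{array}
$$
The sum is $1-u^{13}+O(u^{14})$. Hence $N_{19,13}=p(13)-1=100$, and the
Hilbert scheme of $19$ points at a node has odd cohomology.
\end{example}

\subsection{The edge of the stable range}
The next theorem shows in particular that the slope in
Proposition~\ref{prop:stable} cannot be improved.

\begin{theorem}\label{th:edge}
For every Du Val singularity there is a sequence of pairs $(n,d)$, with
$n\to\infty$ and $d/n\to h/(h+1)$, such that $N_{n,d}<p(d)$ and
$\Gr^W_{2d}H^{\rm odd}(\HH_n)\ne0$.
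\end{theorem}

\begin{proof}
Fix $\eta>0$. By Proposition~\ref{prop:stable} and
Lemma~\ref{lem:criterion}, it suffices to find infinitely many pairs $(d,j)$
with $d\le(h+\eta)j$ and $a_{d,j}<0$. Suppose that there are only finitely
many.

Fix a real number $0<u<1$, and regard $z=u^{-h}x$ as a function of $x$. By
\eqref{eq:cancel}, $B(x)=(1-z)Z$ is holomorphic in the disc $|x|<1$, and
$B(0)\ne0$. It vanishes at the points $x_i=u^{1/i}$ for $i\ge2$, because
$\Theta'$ contains the factors $1-u^{-1}x^i$. For small $x$,
\begin{equation}\label{eq:D}
\sum_{d,j}a_{d,j}u^{d-hj}x^j=\frac{B(x)-(u)_\infty^{-1}}{1-u^{-h}x}.
\end{equation}
The right side is holomorphic in the whole disc, by the second formula in
\eqref{eq:cancel}. It is bounded along the sequence $x_i$, which tends to $1$.

By \eqref{eq:Z} and Lemma~\ref{lem:theta}, $|N_{n,d}|$ is at most a
polynomial in $n$ times the number of $(r+1)$-tuples of partitions of total
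size $n$. Hence $a_{d,j}$ grows subexponentially in $d+j$. If
$d>(h+\eta)j$, then $d-hj\ge\eta(d+j)/(h+\eta+1)$. So these terms of
\eqref{eq:D} converge absolutely for $|x|\le1$. Remove them, together with
the finitely many other negative terms.

What remains is a holomorphic function on the disc with nonnegative Taylor
coefficients which is bounded along the $x_i$. It is therefore bounded on the
disc, and then so is $B$. But the zeros of a nonzero bounded holomorphic
function on the disc satisfy the Blaschke condition, whereas
$\sum_i(1-u^{1/i})=\infty$. This is a contradiction.
\end{proof}

\subsection{All large numbers of points}
We first treat the node.

\begin{lemma}\label{lem:node}
Let $\Gamma=\{\pm1\}$. For every sufficiently large $n$ there are $d\ge0$ and
$j\ge1$ with $d+j=n$ and $a_{d,j}<0$.
\end{lemma}

\begin{proof}
By \eqref{eq:node} we have $\sum_da_{d,j}u^d=R_j/(u)_\infty^2$, where
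$$
R_j=\sum_{\sigma_k\le j}\ep_ku^{e_k}(u^{j-\sigma_k+1};u)_\infty-(u)_\infty .
$$
Insert Euler's expansion $(u^{i+1};u)_\infty=\sum_{b\ge0}\kappa_bu^{bi}$, in
which $\kappa_b=(-1)^bu^{b(b+1)/2}/(u)_b$. For $b=0$ and $b=1$ the complete
sums over $k$ are known. Indeed, $\sum_k\ep_ku^{e_k}=(u)_\infty$ by
Lemma~\ref{lem:one}. Also $\sum_k\ep_ku^{e_k-\sigma_k}=0$, because
$k\mapsto6-k$ preserves $e_k-\sigma_k=(k-1)(k-5)/12$ and changes the sign of
$\ep_k$. Therefore
\begin{equation}\label{eq:R}
R_j=\sum_{b\ge2}\kappa_b\sum_{\sigma_k\le j}\ep_ku^{E(b,k)}
-\sum_{b=0,1}\kappa_b\sum_{\sigma_k>j}\ep_ku^{E(b,k)},
\end{equation}
where
$$
E(b,k)=e_k+b(j-\sigma_k)=2j+\frac{1-k}2+(b-2)(j-\sigma_k).
$$

Given a large $n$, let $l$ be the largest integer such that
$m=n-9l^2+3l-4$ is nonnegative. Then $m\le24l$. Put
$$
j=3l^2,\qquad d=n-j,\qquad E=2j-3l+4,
$$
so that $d=E+m$. Since $\sigma_{6l\pm1}=j\pm l$, the first double sum in
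\eqref{eq:R} runs over $|k|\le6l-1$ and the second over $|k|\ge6l+1$. In both
we have $|j-\sigma_k|\ge l$.

The terms with $b=2$ add up to
$$
-u^E\,\frac{1-u^{6l}}{(1-u)(1-u^3)} .
$$
A term with $b\ge3$ has order at least $E+(b-2)l$. A term with $b\le1$ has
order at least $E(1,k)\ge E(1,6l+1)=E+l-4$. Thus $-u^{-E}R_j$ is a power
series with constant term $1$, and its coefficients are nonnegative in
degrees below $l-4$. Only $b\le26$ and $O(l)$ values of $k$ contribute to its
coefficients in degrees up to $24l$. So these coefficients are bounded in
absolute value by a fixed power of $l$.

Let $p_2(i)=[u^i](u)_\infty^{-2}$ be the number of bipartitions of $i$. It is
nondecreasing, and zero for $i<0$. For a constant $C'$ and large $l$, we
obtain
$$
-a_{d,j}\ge p_2(m)-l^{C'}p_2(m-l+4).
$$
The right side is positive if $m<l-4$. If $l-4\le m\le24l$, the estimate
$\log p_2(i)\sim2\pi\sqrt{i/3}$ gives
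$p_2(m)/p_2(m-l+4)\ge e^{c\sqrt l}$ for a constant $c>0$ and all large $l$.
So the right side is positive in this case too.
\end{proof}

\begin{theorem}\label{th:odd}
For every Du Val singularity $S=\C^2/\Gamma$ and all sufficiently large $n$,
the varieties $\HH_n$ and $S^{[n]}$ have nonzero odd cohomology. For these
$n$, the variety $\HH_n$ has no paving by affine spaces, and its cohomology is
neither pure nor generated by the tautological classes.
\end{theorem}

\begin{proof}
Recall that $H^*(S^{[n]})\cong H^*(\HH_n)$. For $r=1$, the first assertion
follows from Lemmas~\ref{lem:criterion} and \ref{lem:node}.

Let $r\ge2$, and put $c=1+r/(h+1)$. Then $c<2\le r$. The series
\eqref{eq:euler} has nonnegative coefficients. At $z=e^{-\theta}$ its
numerator is bounded by a power of $1/\theta$ as $\theta\to0^+$, so the
logarithm of the series is asymptotic to $c\pi^2/(6\theta)$. Taking
$\theta=\pi\sqrt{c/(6n)}$ gives
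$$
\chi(\HH_n)\le\exp\big((1+o(1))\pi\sqrt{2cn/3}\big).
$$
By \eqref{eq:top}, $N_{n,n}$ counts the $r$-tuples of partitions of total
size $n$ which avoid finitely many part sizes. Hence
$\log N_{n,n}\sim\pi\sqrt{2rn/3}$ by the Hardy-Ramanujan estimate. Since
$\dim H^{\rm even}(\HH_n)\ge N_{n,n}$, we conclude that
$$
\dim H^{\rm odd}(\HH_n)\ge N_{n,n}-\chi(\HH_n)>0
$$
for large $n$.

A projective variety with an affine paving has no odd cohomology, and the
tautological classes have even degree. Finally, if the cohomology were pure,
an odd Betti number would appear as an odd power of $v$ in the weight
polynomial. This is impossible, because $[\HH_n]$ is a polynomial in $\LL$.
\end{proof}

Since purity fails, Theorem~\ref{th:formula} does not determine the
individual Betti numbers of $\HH_n$. In particular,
Proposition~\ref{prop:stable} concerns only the class, and we have not
settled the following question. By Theorem~\ref{th:edge}, the constant in it
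cannot be increased.

\begin{problem}
Let $\eta>0$. Is $H^i(\HH_n)$ spanned by tautological classes for all
$i\le(\frac{2h}{h+1}-\eta)n$, once $n$ is large?
\end{problem}

\end{document}
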